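# Compatible orders shell every connected factorization poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mühle and Ripoll proved that a finite factorization poset is shellable if it has a compatible order and is totally well-covered. We show that the second hypothesis can be replaced by chain-connectivity, which is necessary. This proves all four conjectures of their paper, and also Mühle's conjecture on compatible orders for well-generated complex reflection groups. The main tool is a normal form theorem for finite Hurwitz orbits in arbitrary groups. We also strengthen the conclusion: if no reduced factorization repeats a letter, the poset is doubly homotopy Cohen–Macaulay. This applies to the noncrossing partition lattices of all finite types. Finally, we disprove a conjecture of Defant and Williams relating shelling orders to the full twist.

## 1. Introduction

### 1.1 Definitions

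Let $G$ be a group, and write $a^b=b^{-1}ab$. The *Hurwitz moves* on $G^n$ are the bijections
$$\sigma_i(\dots,a_i,a_{i+1},\dots)=(\dots,a_{i+1},a_i^{a_{i+1}},\dots).$$
They satisfy the braid relations. We write $x\sim y$ if $x$ and $y$ lie in the same orbit of the group they generate. Given a linear order $\prec$ on the letters, a tuple is *rising* if $a_1\preceq\dots\preceq a_n$.

Let $A\subseteq G$ be closed under conjugation and generate $G$ as a monoid. Let $\ell(g)$ be the least length of a factorization of $g$ over $A$. The factorizations of that length are *reduced*, and they form the set $\mathrm{Red}(g)$. Put $x\le y$ if $\ell(x)+\ell(x^{-1}y)=\ell(y)$.

The *factorization poset* of $c\in G$ is $P_c=[1,c]$. Its set of atoms $A_c$ consists of the letters occurring in $\mathrm{Red}(c)$. **As in [MR], we always assume that $\mathrm{Red}(c)$ is finite.** We use the following notions from [MR].

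- A linear order on $A_c$ is *compatible* if every $g\le c$ of length two has exactly one rising reduced factorization.
- The *chain graph* has the maximal chains as vertices, two being adjacent if they differ in exactly one element. The poset is *chain-connected* if this graph is connected. It is *totally chain-connected* if all its intervals are chain-connected.
- $P_c$ is *totally well-covered* if, for every $g\le c$, every non-minimal $b\in A_g$ shares an upper cover in $P_g$ with some atom $a\prec b$.
- The *natural labeling* gives the cover $x\lessdot y$ the label $x^{-1}y$. It is an *EL-labeling* if every interval has exactly one rising maximal chain and this chain is lexicographically first. An EL-labeling implies shellability [Bj, Theorem 2.3].
- The *reduced cycle graph* of $g\le c$ has vertex set $A_g$. It has an arc $b\to a$ whenever $a\prec b$, $\ell(ba)=2$ and $ba\le g$. It *induces a linear order* if every two consecutive elements of $A_g$ are joined by an arc.

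### 1.2 The best previous results

The main theorem of Mühle and Ripoll [MR, Theorem 1.1] assumes that $P_c$ is totally well-covered for a compatible order. It concludes that $P_c$ is chain-connected and shellable, and that $\mathrm{Red}(c)$ is one Hurwitz orbit.

They conjectured that a compatible order together with total chain-connectivity implies each of the following [MR, Conjectures 1.3, 5.12, 5.24, 6.7]: shellability, the EL property, the totally well-covered property, and linearity of all reduced cycle graphs. They treated the case where some atom $a$ has only one upper cover other than possibly $a^2$ [MR, Theorem 6.8].

More is known when $G$ is a finite reflection group and $A$ is its set of reflections. For a Coxeter element $c$, the poset $P_c$ is the noncrossing partition lattice.

- Particular EL-orders were found by Athanasiadis, Brady and Watt [ABW] for real groups, and by Mühle [Mü] for well-generated complex groups.
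- Williams conjectured that, for Coxeter elements of real groups, *every* compatible order is an EL-order. Thomas proved this up to a finite check (see [CPZ]). Mühle made the same conjecture for well-generated complex groups [Mü, Conjecture 4.4].
- Cainelli, Paolini and Zaccaria [CPZ, Theorem 1.3] proved that every compatible order is an EL-order for quasi-Coxeter elements of finite irreducible Coxeter groups. Their proof is type by type, with a computer for the exceptional types. This is the strongest previous result on the conjectures that I know of.
- Defant and Williams [DW] proved uniformly that orders coming from factorizations of the full twist are EL-orders. They conjectured the converse.
- Kallipoliti and Kubitzke [KK] proved that the noncrossing partition lattices of types $A$ and $B$ are doubly homotopy Cohen–Macaulay.

### 1.3 New results

**Theorem A.** *Let $\prec$ be a compatible order on $A_c$. For each $g\le c$, the following three numbers are equal: the number of rising reduced factorizations of $g$, the number of Hurwitz orbits in $\mathrm{Red}(g)$, and the number of components of the chain graph of $P_g$. Their common value $k(g)$ satisfies $k(g)\le k(c)$.*

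*Moreover, the following are equivalent.*

1. *$P_c$ is chain-connected.*
2. *$\mathrm{Red}(c)$ is one Hurwitz orbit.*
3. *$c$ has exactly one rising reduced factorization.*
4. *$P_c$ is totally chain-connected.*
5. *The natural labeling is an EL-labeling.*
6. *$P_c$ is shellable.*
7. *For every $g\le c$, the reduced cycle graph of $g$ induces a linear order.*
8. *$P_c$ is totally well-covered.*

This proves the four conjectures of [MR] in every generated group, assuming connectivity only of the top interval. It also answers [MR, Questions 5.14 and 5.15] affirmatively.

Theorem A follows from a statement that involves no length function. Let $L\subseteq G$ be a finite linearly ordered set. Call a Hurwitz orbit $\Omega\subseteq L^n$ *admissible* if, whenever $a,b$ are consecutive entries of a tuple in $\Omega$, the Hurwitz orbit of $(a,b)$ contains exactly one rising pair.

**Theorem B.** *Every admissible Hurwitz orbit contains exactly one rising tuple. This tuple is the lexicographically least element of the orbit.*

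The next theorem strengthens the topological conclusion. Write $\overline{P_c}=P_c\setminus\{1,c\}$. Call $c$ *square-free* if no reduced factorization of $c$ contains the same letter twice.

**Theorem C.** *Let $\ell(c)\ge2$. If $c$ is square-free and $\overline{P_c}$ is homotopy Cohen–Macaulay, then $\overline{P_c}$ is doubly homotopy Cohen–Macaulay.*

*If $P_c$ is chain-connected and has a compatible order, then $\overline{P_c}$ is doubly homotopy Cohen–Macaulay if and only if $c$ is square-free.*

**Corollary D.** *Let $c$ be a Coxeter element of an irreducible well-generated complex reflection group of rank at least two. Every compatible order makes the natural labeling of $P_c$ an EL-labeling. Moreover, $\overline{P_c}$ is doubly homotopy Cohen–Macaulay.*

The first assertion is Mühle's conjecture. The second extends [KK] to all types.

Section 6 gives two counterexamples. The first shows that the compatible order cannot be dropped from Theorem A, and answers [MR, Question 4.5]. The second disproves [DW, Conjecture 5.3].

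## 2. Normal forms in Hurwitz orbits

### 2.1 Preliminaries

The move $\sigma_i$ carries the entry in position $i+1$ one step to the left without changing it. Likewise, $\sigma_i^{-1}$ carries the entry in position $i$ one step to the right. Hence any subsequence of a tuple can be moved, unchanged, to the front or to the back. In particular:

> If $x$ lies in an admissible orbit, so does every subsequence of $x$.

The next two observations are essentially [MR, Lemmas 5.9 and 5.10].

First, a finite orbit of pairs has the form $\{(a_i,a_{i+1}):i\in\mathbb Z/p\}$. It contains at least one rising pair, since a cyclic sequence cannot decrease strictly at every step. If it contains exactly one, we can index it so that
$$a_1\succ a_2\succ\dots\succ a_p,\qquad\text{with rising pair }(a_p,a_1).\tag{2.1}$$
The rising pair then has a strictly smaller first entry than every other pair in the orbit.

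Second, number the elements of $L$ increasingly by $\nu:L\to\{1,\dots,N\}$, and put
$$\varepsilon(a,b)=\begin{cases}1&a\preceq b,\\0&a\succ b,\end{cases}\qquad \delta(a,b)=\nu(a)-\nu(b)+N\varepsilon(a,b).$$
Thus $\delta(a,b)$ is the representative of $\nu(a)-\nu(b)$ modulo $N$ in $\{1,\dots,N\}$. It is unchanged if we *rotate* the order, that is, move an initial segment of $L$ to the end. The sum of $\delta$ over an orbit of pairs is $N$ times its number of rising pairs. Hence:

> Admissibility is preserved by rotating the order.

### 2.2 Triples

The following proposition is the main step. We build a directed cycle whose weight is the number of rising triples, and then show that this weight divides $1$.

**Proposition 2.1.** *An admissible orbit $\Omega\subseteq L^3$ contains exactly one rising triple.*

*Proof.* **Step 1: tight triples.** For $x=(a,b,d)\in\Omega$, put
$$\kappa(x)=\varepsilon(a,b)+\varepsilon(b,d)-\varepsilon(a,d).$$
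If the first two terms are equal, transitivity shows that $\varepsilon(a,d)$ has the same value. So $\kappa(x)\in\{0,1\}$ in all cases. Call $x$ *tight* if $\kappa(x)=1$. Then
$$x\text{ is rising}\iff x\text{ is tight and }\varepsilon(a,d)=1.\tag{2.2}$$

A $\sigma_2$-orbit in $\Omega$ has the form $\{(a,b_i,b_{i+1}):i\in\mathbb Z/p\}$. When $\kappa$ is summed over it, the terms $\varepsilon(a,b_i)-\varepsilon(a,b_{i+1})$ cancel. What remains is $\sum_i\varepsilon(b_i,b_{i+1})$, which is $1$ by admissibility.

Similarly, the sum of $\kappa$ over a $\sigma_1$-orbit $\{(a_i,a_{i+1},d)\}$ is $\sum_i\varepsilon(a_i,a_{i+1})=1$. So every $\sigma_1$-orbit and every $\sigma_2$-orbit contains exactly one tight triple.

**Step 2: a directed graph.** Let $[x]$ denote the $\sigma_2$-orbit of $x$. Define a finite directed graph $\Gamma$, with loops and multiple edges allowed, as follows. Its vertices are the classes $[x]$. Its edges are the triples $x\in\Omega$, with
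$$\operatorname{tail}(x)=[x],\qquad \operatorname{head}(x)=[\sigma_1\sigma_2x].$$
Give the edge $x=(a,b,d)$ the *weight* $\varepsilon(a,d)$ and the *size* $\delta(a,d)$.

The edges leaving a vertex form one $\sigma_2$-orbit. The braid relation
$$(\sigma_1\sigma_2)\sigma_1=\sigma_2(\sigma_1\sigma_2)$$
shows that the bijection $\sigma_1\sigma_2$ carries $\sigma_1$-orbits onto $\sigma_2$-orbits. So the edges entering a vertex form one $\sigma_1$-orbit.

By Step 1, exactly one tight edge enters each vertex and exactly one leaves it. The tight edges therefore form disjoint directed cycles covering all vertices.

The underlying undirected graph of $\Gamma$ is connected. Indeed, $x$ and $\sigma_2x$ have the same tail, $x$ and $\sigma_1x$ have the same head, and $\Omega$ is one orbit.

**Step 3: subdividing edges.** We claim that for every edge $x$ there is a directed walk of tight edges from $\operatorname{tail}(x)$ to $\operatorname{head}(x)$ whose total weight is the weight of $x$.

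We use induction on the size of $x$. There is nothing to prove if $x$ is tight. Suppose $x=(a,b,d)$ is not tight, and put
$$x'=\sigma_2^{-1}x=(a,\,bdb^{-1},\,b),\qquad x''=\sigma_1x=(b,\,a^b,\,d).$$
Then
$$\operatorname{tail}(x')=\operatorname{tail}(x),\qquad \operatorname{head}(x')=[\sigma_1x]=\operatorname{tail}(x''),\qquad \operatorname{head}(x'')=\operatorname{head}(x).$$
Since $\kappa(x)=0$, we have
$$\varepsilon(a,d)=\varepsilon(a,b)+\varepsilon(b,d),\qquad \delta(a,d)=\delta(a,b)+\delta(b,d).$$
So the walk $x',x''$ has the same endpoints, weight and size as $x$. Sizes are positive integers, so $x'$ and $x''$ both have smaller size than $x$. The claim follows by induction.

By the claim, the two ends of every edge lie on the same tight cycle. Since $\Gamma$ is connected, there is only one tight cycle $Z$. By (2.2), the weight of $Z$ is the number $R$ of rising triples in $\Omega$.

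**Step 4: a closed walk of weight one.** Take any $\sigma_1$-orbit, and write its elements as $x_i=(a_i,a_{i+1},d)$ for $i\in\mathbb Z/p$, with $\sigma_1x_i=x_{i+1}$. The edge $\sigma_2^{-1}x_i$ goes from $[x_i]$ to $[x_{i+1}]$ and has weight $\varepsilon(a_i,a_{i+1})$. These edges form a closed walk of weight $1$.

By Step 3, there is a closed directed walk of tight edges of weight $1$. It goes around $Z$ a whole number $m$ of times. Thus $mR=1$, and $R=1$. ∎

### 2.3 Proof of Theorem B

We use the standard overlap argument from rewriting theory. Newman's lemma [Ne] says the following. Suppose a rewriting system has no infinite sequence of steps, and any two one-step rewritings of an object can be rewritten to a common object. Then every object rewrites to a unique terminal object.

For $x\in\Omega$, let $r_i(x)$ be obtained by replacing the pair in positions $i,i+1$ with the rising pair in its Hurwitz orbit. Allow the step $x\to r_i(x)$ whenever $r_i(x)\ne x$. By (2.1), each step strictly decreases the tuple in lexicographic order, so rewriting terminates. The terminal tuples are exactly the rising ones.

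Suppose steps $r_i$ and $r_j$, with $i<j$, both apply to $x$. If $j\ge i+2$, they commute. Suppose $j=i+1$. Then $r_i(x)$ and $r_j(x)$ agree outside positions $i,i+1,i+2$, and their triples in these positions lie in the same admissible orbit. Rewrite within these positions until both triples are rising. By Proposition 2.1, the results are equal.

So every $x$ rewrites to a unique rising tuple $\mathrm{nf}(x)$. Since $r_i(\sigma_ix)=r_i(x)$, we have $\mathrm{nf}(\sigma_ix)=\mathrm{nf}(x)$. Hence $\mathrm{nf}$ is constant on $\Omega$.

Every rising tuple is fixed by $\mathrm{nf}$, so there is exactly one. It is lexicographically least because every tuple in $\Omega$ rewrites to it. ∎

### 2.4 Consequences of rotating the order

We write concatenation of tuples as juxtaposition.

**Lemma 2.2 (cancellation).** *If $uw$ and $uw'$ lie in the same admissible orbit, then $w\sim w'$.*

*Proof.* By induction we may assume that $u$ is a single letter $a$. Rotate the order so that $a$ is the least element of $L$. Choose rising tuples $v\sim w$ and $v'\sim w'$ for the rotated order. Then $av$ and $av'$ are rising and lie in the same admissible orbit. By Theorem B, $v=v'$. ∎

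**Lemma 2.3.** *Let $\Omega$ be admissible, and let $a\prec b$ be consecutive among the letters occurring in $\Omega$. Then some tuple in $\Omega$ begins with $b$ and ends with $a$.*

*Proof.* Rotate the order so that $b$ is the least letter occurring in $\Omega$. Then $a$ is the greatest.

Take a tuple containing $b$, move $b$ to the front, and replace the rest by the rising tuple in its orbit. The result is a rising tuple in $\Omega$ beginning with $b$. Symmetrically, there is a rising tuple in $\Omega$ ending with $a$. By Theorem B, the two coincide. ∎

## 3. Proof of Theorem A

We use two basic facts [MR, Section 2.2].

**(F1)** A subsequence of a reduced factorization of $g$ is a reduced factorization of an element $\le g$. This follows by moving the subsequence to the front.

**(F2)** For $x\le y\le c$, left multiplication by $x^{-1}$ is a label-preserving isomorphism $[x,y]\to P_{x^{-1}y}$, and $x^{-1}y\le c$. Reading labels identifies the maximal chains of $[x,y]$ with $\mathrm{Red}(x^{-1}y)$.

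**The three numbers agree.** Let $h\le c$ have length two. Every Hurwitz orbit in $\mathrm{Red}(h)$ contains a rising pair. Compatibility therefore forces $\mathrm{Red}(h)$ to be one orbit with exactly one rising pair. By (F1), for every $g\le c$, all Hurwitz orbits in $\mathrm{Red}(g)$ are admissible with $L=A_c$. By Theorem B, the number of these orbits is the number of rising reduced factorizations of $g$.

Two adjacent maximal chains differ by replacing one reduced factorization of such an element $h$ with another. So they are Hurwitz equivalent. Conversely, a Hurwitz move changes at most one element of a chain. The Hurwitz orbits are therefore the components of the chain graph, as in [MR, Theorem 4.7].

**The inequality.** Let $g\le c$. Length is invariant under conjugation, so $\ell(cg^{-1})=\ell(c)-\ell(g)$. Fix $u\in\mathrm{Red}(cg^{-1})$. The map $w\mapsto uw$ sends $\mathrm{Red}(g)$ into $\mathrm{Red}(c)$. By Lemma 2.2, it induces an injection on Hurwitz orbits. Hence $k(g)\le k(c)$.

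**The equivalences.** Each of (1), (2) and (3) says that $k(c)=1$. Assume this. Then $k(g)=1$ for every $g\le c$. With (F2), this gives (4). With (F2) and Theorem B, it gives (5).

To obtain (7), let $a\prec b$ be consecutive in $A_g$. Since $\mathrm{Red}(g)$ is one orbit, Lemma 2.3 gives a reduced factorization $(b,\dots,a)$ of $g$. By (F1), $\ell(ba)=2$ and $ba\le g$. So $b\to a$ is an arc.

It remains to return to (1). The implication (4)⇒(1) is trivial, and (5)⇒(6) is Björner's theorem. In a shelling, every maximal chain except the first is adjacent to an earlier one, so (6)⇒(1).

If $b\to a$ is an arc, then $ba$ covers both $a$ and $b$ by (F1). So (7)⇒(8).

Finally, (8)⇒(1) follows from [MR, Proposition 5.20]; here is the argument. We show by induction on $\ell(g)$ that $P_g$ is chain-connected for all $g\le c$. By (F2) and induction, the maximal chains through a given atom all lie in one component. Two atoms with a common upper cover determine the same component. By (8), every atom is linked to the least atom by a sequence of such pairs. ∎

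## 4. Proof of Theorem C

Topological statements about a poset refer to its order complex. A complex is *homotopy Cohen–Macaulay* if the link $K$ of every face, including the empty face, is $(\dim K-1)$-connected. Here "$(-1)$-connected" means nonempty. Such complexes are pure, and pure shellable complexes are of this kind. A homotopy Cohen–Macaulay complex is *doubly homotopy Cohen–Macaulay* if deleting any one vertex leaves a homotopy Cohen–Macaulay complex of the same dimension.

Write $I(u,v)=\{z:u<z<v\}$. Links in an order complex are joins of open intervals, which gives the following standard criterion.

> $(*)$ The proper part of a bounded graded poset is homotopy Cohen–Macaulay if and only if $I(u,v)$ is $(r-3)$-connected whenever $u<v$ have rank difference $r\ge2$.

We also use two results of Quillen [Qu, Section 1]. Pointwise comparable order-preserving maps are homotopic. An order-preserving map $f:R\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\ge q})$ is contractible for every $q\in Q$.

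**Lemma 4.1.** *Let $g\le c$ be square-free, and let $1<x<g$. Then the order complex of $I(1,g)\setminus\{x\}$ is a retract of the order complex of $I(1,g)$.*

*Proof.* Put $y=x^{-1}g$, and consider the multiplication map $\mu(u,v)=uv$ on $P_x\times P_y$.

Suppose $u\le u'\le x$ and $v\le v'\le y$. Choose a reduced factorization of $x$ having prefixes with products $u$ and $u'$. Choose one of $y$ in the same way for $v$ and $v'$. Their concatenation is a reduced factorization of $g$. By (F1),
$$uv\le u'v'\le g,\qquad \ell(uv)=\ell(u)+\ell(v).$$
So $\mu:P_x\times P_y\to P_g$ preserves order and rank.

Suppose $uv=x$ with $v\ne1$. Any letter in a reduced factorization of $v$ then occurs both in a reduced factorization of $x$ and in one of $y$. Concatenating these contradicts square-freeness. Thus $\mu^{-1}(x)=\{(x,1)\}$, and $\mu$ restricts to a map
$$Q:=(P_x\times P_y)\setminus\{(1,1),(x,y),(x,1)\}\longrightarrow I(1,g)\setminus\{x\}.$$

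We show that $Q$ is contractible. (For lattices this is a case of homotopy complementation [BW].) For $1\le u<x$, put
$$R_u=\{(u',v)\in Q: u'\ge u,\ v\ne1\}.$$
The inequalities $(u',v)\ge(u,v)\le(u,y)$ hold within $R_u$, so $R_u$ is contractible.

Now consider the inclusion $R_1\to Q$, and let $q=(u,v)\in Q$. If $v\ne1$, then $R_1\cap Q_{\ge q}$ has least element $q$. If $v=1$, then $u<x$ and $R_1\cap Q_{\ge q}=R_u$. In both cases the fiber is contractible. Hence $Q\simeq R_1$ is contractible.

The link of $x$ in $I(1,g)$ is the order complex of $\Lambda=I(1,x)\cup I(x,g)$. Define an order-preserving map $\iota:\Lambda\to Q$ by
$$\iota(z)=(z,1)\quad\text{if }z<x,\qquad \iota(z)=(x,x^{-1}z)\quad\text{if }z>x.$$
Then $\mu\iota$ is the inclusion $\Lambda\to I(1,g)\setminus\{x\}$. This inclusion factors through a contractible space, so it extends continuously over the cone on $\Lambda$ with apex $x$. This includes the case $\Lambda=\emptyset$, since $Q$ is nonempty.

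The order complex of $I(1,g)$ is obtained from that of $I(1,g)\setminus\{x\}$ by attaching this cone along $\Lambda$. The extension and the identity map together give the retraction. ∎

*Proof of Theorem C.* Suppose $c$ is square-free and $\overline{P_c}$ is homotopy Cohen–Macaulay. Every $g\le c$ is then square-free.

Fix $x\in\overline{P_c}$, and let $u<v$ in $P_c\setminus\{x\}$ satisfy $r=\ell(v)-\ell(u)\ge2$. The poset $I(u,v)\setminus\{x\}$ either equals $I(u,v)$ or, by (F2) and Lemma 4.1, is a retract of it. So it is $(r-3)$-connected, and in particular nonempty.

Nonemptiness shows that every cover in $P_c\setminus\{x\}$ increases $\ell$ by one. Hence $P_c\setminus\{x\}$ is graded by $\ell$ and has the same rank as $P_c$. By $(*)$, its proper part is homotopy Cohen–Macaulay. This proves the first assertion.

Now suppose $P_c$ is chain-connected and has a compatible order. By Theorem A it is shellable, so square-freeness is sufficient.

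Conversely, suppose a reduced factorization of $c$ repeats a letter $a$. By (F1), $a^2\le c$ and $\ell(a^2)=2$. The set $\mathrm{Red}(a^2)$ is one Hurwitz orbit, so it is $\{(a,a)\}$. Thus $I(1,a^2)=\{a\}$. Removing $a$ from a maximal chain through $a^2$ gives a maximal chain of $P_c\setminus\{a\}$ of length $\ell(c)-1$. So $\overline{P_c}\setminus\{a\}$ is not pure of the same dimension as $\overline{P_c}$. ∎

## 5. Reflection groups

*Proof of Corollary D.* Let $n$ be the rank of the group. We use the following published facts.

- The Hurwitz action on $\mathrm{Red}(c)$ is transitive [Be2, Proposition 7.6].
- The element $c$ has length $n$ and fixes no nonzero vector of $\mathbb C^n$ [Be2, Section 7].
- The poset $P_c$ is shellable [ABW, Mü].

The broader definition of Coxeter element in [RRS] gives the images of Bessis's Coxeter elements under reflection-preserving automorphisms. So the choice of definition does not matter.

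The first fact and Theorem A show that every compatible order is an EL-order.

If a reduced factorization of $c$ repeated a letter, then $c$ would fix an intersection of at most $n-1$ hyperplanes. This contradicts the second fact, so $c$ is square-free. The third fact and Theorem C complete the proof. ∎

For Coxeter elements of real groups, Hurwitz transitivity has a uniform proof [Be1, Proposition 1.6.1]. So Theorem A proves Williams's conjecture without classification or computation. For complex groups, the transitivity theorem quoted above was proved case by case. We do not give a uniform construction of compatible orders.

Quasi-Coxeter elements of finite Coxeter groups also have a transitive Hurwitz action [BGRW, Theorem 1.1]. Theorem A therefore contains the first assertion of [CPZ, Theorem 1.3].

Every element of a Coxeter group is square-free by (F1), because reflections are involutions. Quasi-Coxeter intervals in finite irreducible Coxeter groups are shellable outside types $E_7$ and $E_8$ [CPZ, Theorem 1.1]. By Theorem C, their proper parts are doubly homotopy Cohen–Macaulay in all these cases of rank at least two.

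## 6. Two counterexamples

### 6.1 Connectivity alone does not suffice

Question 4.5 of [MR] asks whether a finite factorization poset can be totally chain-connected without being shellable. For abelian groups this is closely related to the known existence of quadratic semigroup rings that are not Koszul; see [PRS, OH]. Here is a direct example.

**Proposition 6.1.** *There is a factorization poset of rank four that is totally chain-connected and not shellable.*

*Proof.* Let $K$ be the triangulated Möbius band with facets $F_i=\{i,i+1,i+2\}$, for $i\in\mathbb Z/5$. Let $G=\mathbb Z^6$, written additively, with basis $x_0,\dots,x_4,c$. Put
$$x_S=\sum_{j\in S}x_j,\qquad y_i=c-x_{F_i},\qquad A=\{\pm x_i,\pm y_i:i\in\mathbb Z/5\}.$$

Grade $G$ by $\deg x_i=1$ and $\deg c=4$, so that $\deg y_i=1$. Then $\ell(c)=4$, and a reduced factorization of $c$ uses only generators of degree one. Comparing coefficients of $c$ shows that it uses exactly one $y_i$. It is therefore an ordering of $\{y_i\}\cup\{x_j:j\in F_i\}$.

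So $P_c$ consists of the elements $x_S$ and $c-x_S$, where $S$ is a possibly empty face of $K$. The reduced factorizations of $x_S$ are the orderings of $\{x_j:j\in S\}$. Those of $c-x_S$ are the orderings of $\{y_i\}\cup\{x_j:j\in F_i\setminus S\}$, for $F_i\supseteq S$.

Reordering a factorization does not change its component in the chain graph. The indices $i$ with $F_i\supseteq S$ form a cyclic interval. The relation $y_i+x_i=y_{i+1}+x_{i+3}$ connects the factorizations belonging to consecutive indices. By (F2), $P_c$ is totally chain-connected.

For nonempty $S$, send both $x_S$ and $c-x_S$ to the barycenter of $S$. Every chain of $\overline{P_c}$ is sent into a single facet of $K$. So this assignment extends linearly to a continuous map from the order complex to $|K|$. On the subposet $\{x_S:S\neq\emptyset\}$, it is the homeomorphism from the barycentric subdivision of $K$.

Thus the order complex of $\overline{P_c}$ retracts onto a Möbius band and is not simply connected. A shellable pure two-dimensional complex is simply connected, so $P_c$ is not shellable. ∎

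### 6.2 EL-orders need not come from the full twist

Let $W$ be a finite irreducible Coxeter group with standard Coxeter element $c$ and Coxeter number $h$. Each reflection $t$ has a *$c$-dual lift* $\mathbf t$ in the Artin group [Be1]. The simple reflections lift to the standard generators. The lifts satisfy $\mathbf a\mathbf b=\mathbf a'\mathbf b'$ whenever $ab=a'b'\le c$ has length two. The full twist is $\Delta^2=\mathbf c^h$, where $\mathbf c$ is the standard lift of $c$.

Let $t_1\prec\dots\prec t_N$ be an order on the reflections. Defant and Williams proved that if $\mathbf t_1^2\cdots\mathbf t_N^2=\Delta^2$, then this order makes the natural labeling of $P_{c^{-1}}$ an EL-labeling. They conjectured the converse [DW, Conjecture 5.3].

**Proposition 6.2.** *The converse fails in type $B_3$.*

*Proof.* Realize $W$ as the group of permutations of $\mathbb Z/6$ commuting with $j\mapsto j+3$, composed from right to left. Its nine reflections are
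$$s_i=(i,\,i+1)(i+3,\,i+4),\qquad m_i=(i,\,i+2)(i+3,\,i+5),\qquad d_i=(i,\,i+3),$$
with subscripts modulo $3$. Take simple reflections $d_0,s_0,s_1$. Then $c=d_0s_0s_1$ is the map $j\mapsto j+1$, and $h=6$.

The nine elements of length two below $c$, with all their reduced factorizations, are
$$\begin{aligned}
&s_is_{i+1}=s_{i+1}m_i=m_is_i,\\
&s_id_{i+1}=d_{i+1}m_{i+1}=m_{i+1}d_i=d_is_i,\\
&s_id_{i+2}=d_{i+2}s_i.
\end{aligned}\tag{6.1}$$
Consider the order
$$(t_1,\dots,t_9)=(m_1,d_0,s_0,\ m_2,d_1,s_1,\ m_0,d_2,s_2).$$
The letters in the first two rows of (6.1) occupy the following positions.

| | $i=0$ | $i=1$ | $i=2$ |
|---|---|---|---|
| $(s_i,s_{i+1},m_i)$ | $(3,6,7)$ | $(6,9,1)$ | $(9,3,4)$ |
| $(s_i,d_{i+1},m_{i+1},d_i)$ | $(3,5,1,2)$ | $(6,8,4,5)$ | $(9,2,7,8)$ |

Read cyclically, each sequence has exactly one descent. The same holds trivially for the third row of (6.1). The factorizations below $c^{-1}$ are the reversals of those in (6.1), so the order is compatible for $c^{-1}$. By Corollary D, it is an EL-order of $P_{c^{-1}}$.

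Define a homomorphism from the Artin group to $\mathrm{SL}_2(\mathbb Z)$ by
$$\mathbf d_0\mapsto I,\qquad \mathbf s_0\mapsto U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \mathbf s_1\mapsto V=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
It is well defined because $UVU=VUV$. It sends $\Delta^2$ to $(UV)^6=I$.

The lifts satisfy (6.1). By the second row, every $\mathbf d_i$ maps to $I$, and $\mathbf m_{i+1}$ and $\mathbf s_i$ have the same image. By the first row, $\mathbf m_0$ maps to $M=UVU^{-1}$. Hence
$$\mathbf t_1^2\cdots\mathbf t_9^2\longmapsto U^4V^4M^4.$$
Now $\operatorname{tr}(U^4V^4)=-14$, while $\operatorname{tr}(M^{-4})=2$. So this image is not $I$, and $\mathbf t_1^2\cdots\mathbf t_9^2\ne\Delta^2$. ∎

Thus Theorem A covers strictly more orders than the full-twist criterion, even for Coxeter elements of real reflection groups.
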